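\documentclass[tbtags,reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Accurate evaluation of the Jack polynomials]{Accurate evaluation of the Jack polynomials at a cost independent of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jack polynomials of degree at most $N$ in $n$ non-negative variables can be evaluated together by a recursion in which no computed quantity is ever subtracted. For every value $\alpha>0$ of the parameter, the cost is $O(n^3)$ operations per polynomial, and $O(n^2)$ when $N\ge 2n^2$. Each value is obtained with a relative error of $O(nN)$ rounding units, however small it may be. This extends to the zonal and Jack polynomials the fast and accurate evaluation that Chan, Drensky, Edelman, Kan and Koev found for the Schur functions, and it applies to the hypergeometric functions of a matrix argument.
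\end{abstract}
\maketitle

\section{Introduction and background}

Let $\alpha$ be a positive real number and let $P_\lambda(x_1,\dots,x_m)$ be the monic Jack polynomial with parameter $\alpha$ \cite{Mac,St}. Its label is a partition $\lambda=(\lambda_1,\lambda_2,\dots)$ whose number $\ell(\lambda)$ of non-zero parts is at most $m$. It is symmetric and homogeneous of degree $|\lambda|=\sum_i\lambda_i$, with leading monomial $x^\lambda$. The values $\alpha=1$ and $\alpha=2$ give the Schur functions and, up to normalization, the zonal polynomials. With $\partial_i=\partial/\partial x_i$, set
\begin{equation}\label{H}
H=\alpha\sum_{i=1}^m (x_i\partial_i)^2+\sum_{1\le i<j\le m}\frac{x_i+x_j}{x_i-x_j}\,(x_i\partial_i-x_j\partial_j).
\end{equation}
The Jack polynomials are eigenfunctions of this operator:
\begin{equation}\label{eig}
HP_\lambda=\varepsilon(\lambda)P_\lambda,\qquad
\varepsilon(\lambda)=\sum_{i=1}^m\lambda_i(\alpha\lambda_i+m+1-2i).
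\end{equation}

Three more of their standard properties will be used \cite[Ch.~VI, \S\S4, 6, 10]{Mac}. Let $e_k=P_{(1^k)}$ be the $k$th elementary symmetric polynomial in $x_1,\dots,x_m$. The first two properties are
\begin{align}
P_\lambda(x_1,\dots,x_{m-1},0)&=P_\lambda(x_1,\dots,x_{m-1})\quad\text{if }\ell(\lambda)<m,\label{stab}\\
e_mP_\lambda&=P_{\lambda+(1^m)}.\label{col}
\end{align}
For the third, write $\lambda^{(i)}$ for the sequence obtained by lowering $\lambda_i$ by one, and call $i$ a \emph{corner} of $\lambda$ if $\lambda_i>\lambda_{i+1}$. The Pieri rule for $e_{m-1}$ is
\begin{equation}\label{pieri}
e_{m-1}P_\lambda=\sum_i\psi_m(\lambda,i)\,P_{\lambda^{(i)}+(1^m)},
\end{equation}
where $i$ runs over the corners $i<m$ of $\lambda$ together with $i=m$, and
\begin{equation}\label{psi}
\psi_m(\lambda,i)=\prod_{j=i+1}^m
\frac{\alpha(\lambda_i-\lambda_j)+j-i-1}{\alpha(\lambda_i-\lambda_j)+j-i}\cdot
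\frac{\alpha(\lambda_i-\lambda_j-1)+j-i+1}{\alpha(\lambda_i-\lambda_j-1)+j-i}.
\end{equation}

Let $\mathcal P_m(N)$ be the set of partitions with $\ell(\lambda)\le m$ and $|\lambda|\le N$, and let $K_m(N)$ be its cardinality, which is zero for $N<0$. Fix $n,N\ge1$ and put $K=K_n(N)$. Many eigenvalue distributions of multivariate statistics are series in Jack polynomials \cite{Mu,KE}. To sum such a series up to degree $N$, one needs the $K$ numbers
\begin{equation}\label{goal}
P_\lambda(x_1,\dots,x_n),\qquad \lambda\in\mathcal P_n(N),
\end{equation}
at a point with non-negative coordinates. The problem is to compute them with two guarantees at once. The number of operations per value should be bounded by a polynomial in $n$ alone. Every value should also have a small \emph{relative} error in floating point arithmetic, although the values may differ by many orders of magnitude.

We count arithmetic operations on real numbers. The indexing of the partitions does not depend on $x$ or $\alpha$ and is not counted. We use the standard model of floating point arithmetic \cite{DDHK}: each operation returns its exact result multiplied by $1+\delta$, where $|\delta|\le\epsilon<1$, and there is no overflow or underflow. The data $\alpha,x_1,\dots,x_n$ and the integers up to $N+n+1$ are represented exactly.

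By symmetry we may order the data so that $x_1\ge\dots\ge x_n\ge x_{n+1}=0$. Define
\begin{equation}\label{gaps}
d_m=x_m-x_{m+1},\qquad \pi_m=\prod_{i=1}^m(d_i+\dots+d_m),\qquad 1\le m\le n,
\end{equation}
and, for a corner $i$ of a partition $\lambda$ with $\ell(\lambda)\le m$,
\begin{equation}\label{w}
w_m(\lambda,i)=\frac{\alpha\lambda_i+m-i}{\alpha}\,\psi_m(\lambda,i).
\end{equation}
Starting from $u_0(\emptyset)=1$, we form numbers $u_m(\lambda)$, $\lambda\in\mathcal P_m(N)$, for $m=1,\dots,n$. Each value of $m$ takes two steps.

\noindent $\bullet$ Step 1. For $r=N,N-1,\dots,0$ and $\lambda\in\mathcal P_{m-1}(N-r)$, compute
\begin{equation}\label{step1}
h_r(\lambda)=u_{m-1}(\lambda)+\frac{d_m}{r+1}\sum_{i\text{ corner of }\lambda}w_m(\lambda,i)\,h_{r+1}(\lambda^{(i)}).
\end{equation}
In particular $h_r(\emptyset)=1$. Then set $u_m(\lambda)=h_0(\lambda)$ for $\lambda\in\mathcal P_{m-1}(N)$.

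\noindent $\bullet$ Step 2. For the partitions in $\mathcal P_m(N)$ with exactly $m$ parts, taken in order of increasing size, compute
\begin{equation}\label{step2}
u_m(\lambda)=\pi_m\,u_m\bigl(\lambda-(1^m)\bigr).
\end{equation}

Our main result is that this recursion solves the problem for every $\alpha>0$. Theorem~1 identifies the $u_n(\lambda)$ with the values \eqref{goal}. Step~1 will turn out to be Horner's rule for a simultaneous translation of all the variables. Theorem~3 bounds the cost. The point there is that the translation is needed only for partitions with fewer than $m$ parts, and that these are rare enough to pay for the extra index $r$. Theorem~5 bounds the error. Its proof rests on the fact that the only subtractions of real numbers are the $n-1$ differences $d_1,\dots,d_{n-1}$ of exact data.

The accurate evaluation of Jack polynomials was first studied by Demmel and Koev \cite{DK}. Their method, which also underlies the algorithm of Koev and Edelman \cite{KE} for hypergeometric functions, adds one variable at a time by the branching rule. That rule has a term for each pair of interlacing partitions, so that for fixed $n$ it costs of the order of $N^{n-1}$ operations per polynomial. For $\alpha=1$, Chan, Drensky, Edelman, Kan and Koev \cite{CDEKK} found subtraction-free algorithms costing $O(n^2)$ per polynomial. Their algorithms depend on identities special to the Schur functions, and they left the extension to other values of $\alpha$, notably $\alpha=2$, as an open problem. The subtraction-free algorithms of Fomin, Grigoriev and Koshevoy \cite{FGK} for a single Schur function are likewise confined to $\alpha=1$. To our knowledge, no accurate method with a cost per polynomial bounded by a power of $n$ was available for $\alpha\ne1$.

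The translation formula that we need is known. It is equivalent to the binomial formula for Jack polynomials of Lassalle \cite{La} and Kaneko \cite{Ka}; see also Okounkov and Olshanski \cite{OO}. We derive it below in the required form. What is new is its use as an evaluation scheme, together with the bounds on cost and error.

\section{Proofs}

We treat in turn the correctness, the cost and the accuracy of the recursion.

\begin{theorem}
Let $y^{(m)}=(x_1-x_{m+1},\dots,x_m-x_{m+1})$. In exact arithmetic,
\begin{equation}\label{correct}
u_m(\lambda)=P_\lambda(y^{(m)})
\end{equation}
for $0\le m\le n$ and $\lambda\in\mathcal P_m(N)$. In particular, $u_n(\lambda)=P_\lambda(x_1,\dots,x_n)$.
\end{theorem}
\noindent Proof. We begin with the action of $D=\partial_1+\dots+\partial_m$.
\begin{lemma}
For $\ell(\lambda)\le m$, the Jack polynomials in $m$ variables satisfy
\begin{equation}\label{D}
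DP_\lambda=\sum_{i\text{ corner of }\lambda}w_m(\lambda,i)\,P_{\lambda^{(i)}}.
\end{equation}
\end{lemma}
We apply to the Pieri rule an eigenoperator that removes the unwanted term, as Lapointe and Vinet do in constructing their creation operators \cite{LV}. For symmetric $f$ and $g$, formula \eqref{H} gives
\begin{equation}
H(fg)=fHg+gHf+2\alpha\sum_{i=1}^m(x_i\partial_if)(x_i\partial_ig).
\end{equation}
Take $f=e_{m-1}$ and $g=P_\lambda$. We have $x_i\partial_ie_{m-1}=e_{m-1}-e_m/x_i$, and $He_{m-1}=(\alpha+1)(m-1)e_{m-1}$ by \eqref{eig}. Euler's identity for $P_\lambda$ then yields
\begin{equation}\label{proj}
2\alpha\,e_m\,DP_\lambda=\bigl(\varepsilon(\lambda)+2\alpha|\lambda|+(\alpha+1)(m-1)-H\bigr)\,e_{m-1}P_\lambda.
\end{equation}
By \eqref{eig} again,
\begin{equation}
\varepsilon\bigl(\lambda^{(i)}+(1^m)\bigr)=\varepsilon(\lambda)+2\alpha(|\lambda|-\lambda_i)+\alpha(m-1)-(m+1-2i).
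\end{equation}
The operator on the right of \eqref{proj} therefore multiplies the $i$th term of \eqref{pieri} by $2(\alpha\lambda_i+m-i)$. The only index in \eqref{pieri} that can fail to be a corner is $i=m$. It fails exactly when $\lambda_m=0$, and the multiplier is then zero. Each remaining polynomial $P_{\lambda^{(i)}+(1^m)}$ equals $e_mP_{\lambda^{(i)}}$ by \eqref{col}. Division by $2\alpha e_m$ proves Lemma~2.

We now prove \eqref{correct} by induction on $m$, the case $m=0$ being the initial condition. Put $z=(y^{(m-1)},0)$, so that
\begin{equation}\label{shift}
y^{(m)}=z+d_m(1,\dots,1).
\end{equation}
For $\lambda\in\mathcal P_{m-1}(N)$ and $r\ge0$, consider the finite sum
\begin{equation}
g_r(\lambda)=\sum_{s\ge0}\frac{r!\,d_m^{\,s}}{(r+s)!}\,(D^sP_\lambda)(z).
\end{equation}
Its term $s=0$ equals $u_{m-1}(\lambda)$, by \eqref{stab} and the induction hypothesis. By Lemma~2, the other terms add up to
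\begin{equation}
\frac{d_m}{r+1}\sum_{s\ge0}\frac{(r+1)!\,d_m^{\,s}}{(r+1+s)!}\,(D^sDP_\lambda)(z)
=\frac{d_m}{r+1}\sum_{i}w_m(\lambda,i)\,g_{r+1}(\lambda^{(i)}).
\end{equation}
Thus the $g_r$ obey \eqref{step1}, and induction on $|\lambda|$ gives $h_r(\lambda)=g_r(\lambda)$ wherever $h_r(\lambda)$ is defined. By Taylor's formula and \eqref{shift}, $g_0(\lambda)=P_\lambda(y^{(m)})$. This settles the partitions of Step~1. Since $\pi_m=e_m(y^{(m)})$, those of Step~2 follow from \eqref{col}, and Theorem~1 is established.

\begin{theorem}
The computation of all the $u_n(\lambda)$, including that of the coefficients \eqref{gaps} and \eqref{w}, takes
\begin{equation}\label{cost}
O\bigl(n\min(n^2,N)\,K\bigr)
\end{equation}
operations. If $N\ge2n^2$, it takes $O(n^2K)$ operations. The implied constants are absolute.
\end{theorem}
\noindent Proof. For a given $m$, the number of pairs $(r,\lambda)$ in Step~1 is $S_{m-1}$, where
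\begin{equation}\label{S}
S_k=\sum_{r\ge0}K_k(N-r)=\sum_{\lambda\in\mathcal P_k(N)}(N+1-|\lambda|).
\end{equation}
The necessary estimates are contained in the next lemma.
\begin{lemma}
For $k\ge0$ and $N\ge1$,
\begin{align}
S_k&\le(k+1)\,K_{k+1}(N),\label{b1}\\
S_k&\le3\sqrt N\,K_{k+1}(N),\label{b2}\\
N\,K_k(N)&\le(k+1)^2\,K_{k+1}(N).\label{b3}
\end{align}
\end{lemma}
For $i\ge1$, put $T_i=\sum_{b\ge0}K_k(N-ib)$. The terms $K_k(N-r)$ do not increase with $r$. Grouping them in blocks of length $i$ gives
\begin{equation}\label{blocks}
i\bigl(T_i-K_k(N)\bigr)\le S_k\le i\,T_i.
\end{equation}
Sorting the members of $\mathcal P_{k+1}(N)$ by their number of columns of height $k+1$, we find $T_{k+1}=K_{k+1}(N)$. The right half of \eqref{blocks} is then \eqref{b1}.

Now let $i\le k$. The number of partitions in $\mathcal P_k(N)$ with at least $b$ columns of height $i$ is $K_k(N-ib)$. Hence $T_i-K_k(N)$ is the total number of columns of height $i$ in all members of $\mathcal P_k(N)$, and
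\begin{equation}\label{size}
\sum_{\lambda\in\mathcal P_k(N)}|\lambda|=\sum_{i=1}^k i\bigl(T_i-K_k(N)\bigr).
\end{equation}
By \eqref{blocks} this is at most $kS_k$, so that \eqref{S} gives $(N+1)K_k(N)\le(k+1)S_k$. Together with \eqref{b1}, this implies \eqref{b3}.

Finally let $l=\lceil\sqrt N\rceil$, so that $l\le2\sqrt N$. If $k<l$, then \eqref{b2} follows from \eqref{b1}. If $k\ge l$, we sum the right half of \eqref{blocks} over $i\le l$ and use \eqref{size}:
\begin{equation}
l\,S_k\le\sum_{i=1}^l i\,T_i\le\Bigl(N+\frac{l(l+1)}2\Bigr)K_k(N).
\end{equation}
As $N/l+(l+1)/2\le3\sqrt N$ and $K_k(N)\le K_{k+1}(N)$, the proof of Lemma~4 is complete.

We can now count the operations. A partition in $\mathcal P_{m-1}(N)$ with $c$ corners has $c$ distinct non-zero parts, so that $c\le\min(m-1,\sqrt{2N})$. Once the coefficients are known, formula \eqref{step1} costs at most $2c+1\le\min(2m,4\sqrt N)$ operations. By \eqref{b1} and \eqref{b2}, all the instances of Step~1 cost at most
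\begin{equation}\label{main}
\sum_{m=1}^n\min(2m^2,12N)\,K_m(N).
\end{equation}
Since $K_m(N)\le K$, this is within \eqref{cost}. If $N\ge2n^2$, then \eqref{b3} gives $K_{m-1}(N)\le\frac12K_m(N)$ for $m\le n$, and \eqref{main} is at most $4n^2K$.

The rest of the work is within both bounds. For a fixed partition $\lambda$ and corner $i$, the numbers $\psi_m(\lambda,i)$ are the successive partial products of \eqref{psi}. All the $w_m(\lambda,i)$ with $m\le n$ are therefore found in $O(n)$ operations, and there are at most $\min(n,\sqrt{2N})K$ pairs $(\lambda,i)$. The quotients $d_m/(r+1)$ take $O(nN)$ operations, and $N<K$. The $\pi_m$ are needed only for $m\le N$ and take $O(\min(n,N)^2)$ operations. Step~2 uses one multiplication for each non-empty member of $\mathcal P_n(N)$. Theorem~3 follows.

\begin{theorem}
Let $\widehat P_\lambda$ be the value of $u_n(\lambda)$ computed in floating point arithmetic. For all $\alpha>0$, all $x_1\ge\dots\ge x_n\ge0$ and all $\lambda\in\mathcal P_n(N)$,
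\begin{equation}\label{err}
\bigl|\widehat P_\lambda-P_\lambda(x)\bigr|\le\bigl((1-\epsilon)^{-13n|\lambda|}-1\bigr)\,P_\lambda(x).
\end{equation}
\end{theorem}
\noindent Proof. Say that a quantity $a\ge0$ is computed \emph{with order} $k$ if its computed value is $\theta a$ for some $\theta$ with $(1-\epsilon)^k\le\theta\le(1-\epsilon)^{-k}$. Suppose that two non-negative quantities are computed with orders $k$ and $k'$. Their sum is then computed with order $\max(k,k')+1$, and their product and quotient with order $k+k'+1$.
\begin{lemma}
The quantities $d_m/(r+1)$, $\pi_m$ and $w_m(\lambda,i)$ are non-negative. They are computed with orders $2$, $m^2+m-1$ and $12m-9$ respectively.
\end{lemma}
Each $d_m$ is non-negative and comes from one operation on exact data, so it has order $1$. This gives the first assertion. Each of the $m$ factors of $\pi_m$ has order $m$, and $m-1$ multiplications follow, which gives the second. For the third, note that $\lambda_i-\lambda_j\ge1$ for all $j>i$, because $i$ is a corner. Every linear form in \eqref{psi} and \eqref{w} is therefore $\alpha a+b$ with non-negative integers $a$ and $b$, not both zero. Such a form is positive and has order $2$. The number $w_m(\lambda,i)$ is built from $\alpha$ and at most $4m-3$ of these forms by at most $4m-3$ multiplications and divisions. It thus has order $3(4m-3)$, as Lemma~6 asserts.

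We claim that $h_r(\lambda)$ and $u_m(\lambda)$ are computed with order $13m|\lambda|$, and argue by induction on $m$ and then on $|\lambda|$. For $\lambda=\emptyset$ the value $1$ is exact. In Step~1 with $\lambda\ne\emptyset$ we have $m\ge2$, and each product $w_m(\lambda,i)h_{r+1}(\lambda^{(i)})$ has order
\begin{equation}
13m(|\lambda|-1)+12m-8.
\end{equation}
There are at most $m-1$ such products, all non-negative, so their sum has order $13m|\lambda|-10$. Multiplication by $d_m/(r+1)$ raises this to $13m|\lambda|-7$. The term $u_{m-1}(\lambda)$ has order $13(m-1)|\lambda|\le13m|\lambda|-13$, and the last addition leaves us within the claim. In Step~2, the order of \eqref{step2} is
\begin{equation}
13m(|\lambda|-m)+m^2+m\le13m|\lambda|.
\end{equation}
The claim is proved. Its case $m=n$, combined with Theorem~1, gives \eqref{err}.

\section{Hypergeometric functions of a matrix argument and conclusion}

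The hypergeometric function of a matrix with eigenvalues $x_1,\dots,x_n$, truncated at degree $N$, is (see \cite{Ka,KE})
\begin{equation}\label{F}
{}_pF_q^{[N]}(a;b;x)=\sum_{\lambda\in\mathcal P_n(N)}\gamma_\lambda P_\lambda(x),\qquad
\gamma_\lambda=\frac{(a_1)_\lambda\cdots(a_p)_\lambda}{(b_1)_\lambda\cdots(b_q)_\lambda}\,\frac{\alpha^{|\lambda|}}{c'_\lambda},
\end{equation}
where, with $\lambda'$ the conjugate partition,
\begin{equation}
(a)_\lambda=\prod_{(i,j)\in\lambda}\Bigl(a+j-1-\frac{i-1}{\alpha}\Bigr),\qquad
c'_\lambda=\prod_{(i,j)\in\lambda}\bigl(\alpha(\lambda_i-j+1)+\lambda'_j-i\bigr).
\end{equation}
Assume that the shifted parameters $\tilde a_s=a_s-(n-1)/\alpha$ and $\tilde b_s=b_s-(n-1)/\alpha$ are positive and are given as data. For $l=\ell(\lambda)\ge1$, removal of the last square of the last row gives
\begin{equation}\label{ratio}
\frac{\gamma_\lambda}{\gamma_{\lambda^{(l)}}}
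=\frac{\prod_{s=1}^p(\tilde a_s+t)}{\lambda_l\prod_{s=1}^q(\tilde b_s+t)}
\prod_{i=1}^{l-1}\frac{\alpha(\lambda_i-\lambda_l+1)+l-i-1}{\alpha(\lambda_i-\lambda_l+1)+l-i},
\end{equation}
with $t=\lambda_l-1+(n-l)/\alpha\ge0$. Each $\gamma_\lambda$ is thus obtained from an earlier one by $O(n+p+q)$ additions, multiplications and divisions of non-negative numbers. Adding the $K$ terms of \eqref{F} along a balanced binary tree raises the order by at most $\lceil\log_2K\rceil\le N$. By Theorems~3 and~5, the sum \eqref{F} is computed with $O(n\min(n^2,N)+p+q)$ operations per term, and with order $O((n+p+q)N)$ in the sense of Section~2. This bounds the rounding error only; the truncation error is a separate matter.

The error bound \eqref{err} cannot be improved by much. By homogeneity, a relative change of $\epsilon$ in all the $x_i$ already changes $P_\lambda$ by a relative amount of about $|\lambda|\epsilon$. To first order in $\epsilon$, the bound exceeds this by the factor $13n$.

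In two respects our result is weaker than the one known for $\alpha=1$. First, the cost $O(n^2)$ of \cite{CDEKK} is matched when $N\le n$ or $N\ge2n^2$, but in between we have only $O(nN)$. Second, the recursion is free of subtractions as a function of the gaps $d_m$, and not of the variables $x_i$. This makes no difference to the accuracy, but it does matter for subtraction-free complexity in the strict sense of \cite{FGK}. The tableau formula of Knop and Sahi \cite{KS} is strictly free of subtractions and can be summed one column at a time, but this involves up to $n!$ fillings of each column. We do not know whether, for $\alpha\ne1$, a strictly subtraction-free scheme can have a cost per polynomial bounded by a power of $n$.

\end{document}
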